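# Capture of radiating pulses by embedded solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that embedded solitons of the generalized third-order nonlinear Schrödinger equation attract pulses that start far from them. Near the complex modified KdV limit, Yang formally derived two equations for the drift of a radiating soliton's amplitude and frequency. We show that, in an explicit region of positive speeds, these equations hold uniformly over infinite distances. The error is linear in the perturbation of the equation and in the $H^1$ perturbation of the input. The pulse sheds a finite part of its power and converges to an embedded soliton. For an exact sech input we also find the exponential rate of convergence.

---

A femtosecond pulse in an optical fiber feels third-order dispersion and self-steepening. Without the Raman term, its envelope obeys

$$i[\psi_z+\beta|\psi|^2\psi_\tau+\mu(|\psi|^2)_\tau\psi]+\tfrac12\psi_{\tau\tau}+|\psi|^2\psi+i\psi_{\tau\tau\tau}=0. \tag{1}$$

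Every solitary wave of this equation resonates with a linear wave, so it is an embedded soliton.

Isolated embedded solitons are typically only semi-stable [1]. Those of Eq. (1) include a continuous sech-shaped family, which Yang [2] studied near the integrable complex modified KdV (CMKdV) limit. His formal second-order expansion gave two equations for the amplitude and frequency, with the embedded solitons as attracting fixed points. Pelinovsky and Yang [3] traced the linear damping to a resonance pole and described the nonlinear dynamics qualitatively. Rigorous effective dynamics are known for real mKdV solitons under perturbations that drive the parameters at first order, over long but finite times [4]. In Eq. (1) the drift is of second order and is caused entirely by radiation. To our knowledge, Yang's equations have not been justified on their natural scale.

In this paper we prove them, for all distances, in a region of positive speeds. We also prove that the pulse converges. The input may lie at a distance of order one from every embedded soliton, and its perturbation need only be small in $H^1$. The emitted power is then of order one, so the solution does not stay close to any soliton in $L^2$. We use exponential weights as in Pego and Weinstein [5], Mizumachi's splitting of the perturbation [6], and the flux estimates of Kato and of Martel and Merle [7]. Correctors with non-decaying tails were used for KdV-type equations by Muñoz [8]. The new steps are the control of radiation of finite power and second-order modulation equations whose errors can be controlled for all time.

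Following [2], put $\psi=(6/\beta)^{1/2}e^{i(\tau-z/18)/6}u(t,x)$ with $t=z$ and $x=\tau-z/12$. Then

$$u_t+u_{xxx}+6|u|^2u_x=i\alpha|u|^2u-\gamma(|u|^2)_xu, \tag{2}$$

where $\alpha=(6-\beta)/\beta$ and $\gamma=6\mu/\beta$. For $0\ne\gamma>-3$, set $\kappa=-\alpha/(2\gamma)$, $\epsilon=3\gamma/(3+\gamma)$ and $w=(1+\gamma/3)^{1/2}u$. We obtain

$$w_t+w_{xxx}=G(w):=X(w)+\epsilon Y(w),\qquad X=-6|w|^2w_x,\quad Y=2i[\operatorname{Im}(\bar ww_x)-\kappa|w|^2]w. \tag{3}$$

This equation is locally well posed in $H^s$ for $s\ge1/4$, with persistence of regularity [9]. It conserves $\int|w|^2$ and $\int(|w_x-i\kappa w|^2-|w|^4)$. Hence $H^1$ solutions are global, are bounded uniformly in $t$ and $\epsilon$, and stay small if they start small. For a real weight $\phi(t,x)$,

$$\frac{d}{dt}\int\phi|w|^2=\int(\phi_t+\phi_{xxx})|w|^2-3\int\phi_x(|w_x|^2-|w|^4). \tag{4}$$

At $\epsilon=0$ the solitons are $e^{i\lambda t}U_p(x-Vt)$, where $p=(r,k)$, $r>0$, and

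$$U_p=Qe^{ikx},\quad Q=r\operatorname{sech}rx,\quad V=r^2-3k^2,\quad \lambda=-2k(r^2+k^2). \tag{5}$$

Those with $k=\kappa$ solve Eq. (3) for every $\epsilon$; they are the embedded solitons. Write

$$\nu=\epsilon(k-\kappa),\qquad D=r^2+9k^2,\qquad \sigma=\pi\operatorname{sech}\frac{3\pi k}{2r}.$$

In the slow variable $s=\epsilon^2t$, Yang's equations for $P=(R,K)$ read

$$R'=-(K-\kappa)^2F(P),\qquad K'=-(K-\kappa)H(P), \tag{6}$$

$$F(p)=\frac{\sigma^2D}{8},\qquad H(p)=\frac{\sigma^2D}{16r}(r^2+3k^2+6k\kappa).$$

We call $p_0=(r_0,k_0)$ *admissible up to* $s_*\in(0,\infty]$ if the solution with $P(0)=p_0$ satisfies

$$\inf_{0\le s<s_*}\big[V(P(s))-(r_0-R(s))^2\big]>0. \tag{7}$$

Let $\|\cdot\|$ be the $L^2$ norm, and put $\|f\|_+=\|\min(1,e^{ax})f\|$ and $\|f\|_{\rm loc}=\|\operatorname{sech}(ax)f\|_{H^1}$. The function $W_p$ below is the explicit radiation profile (13).

**Theorem.** *Fix $\kappa$, and let $p_0$ be admissible up to $s_*$. There are $a,C,d_0>0$, depending only on $\kappa,p_0,s_*$, with the following property. Let $w$ solve Eq. (3) with $\epsilon\neq0$, put $\delta=\|w(0)-U_{p_0}\|_{H^1}$, and suppose that $d:=|\epsilon|+\delta\le d_0$. Then there are Lipschitz functions $y,\theta,p$ on $[0,s_*/\epsilon^2)$ for which $\tilde w(t,x)=e^{-i\theta(t)}w(t,x+y(t))$ satisfies the following.*

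*(a) On this whole interval,*

$$|p(t)-P(\epsilon^2t)|+\|\tilde w-U_{p(t)}\|_+\le Cd,\qquad \int_0^{s_*/\epsilon^2}\|\tilde w-U_p-\nu W_p\|_{\rm loc}^2\,dt\le Cd^2. \tag{8}$$

*(b) If $s_*=\infty$, then $p(t)\to(r_+,\kappa)$ with $|r_+-R(\infty)|\le Cd$, and $\|\tilde w(t)-U_{(r_+,\kappa)}\|_+\to0$.*

*(c) If moreover $\delta=0$ and $k_0\ne\kappa$, then every limit point of $-t^{-1}\ln|k(t)-\kappa|$ as $t\to\infty$ lies within $C|\epsilon|^3$ of*

$$\frac{\epsilon^2\pi^2(r_++9\kappa^2/r_+)^2\,r_+}{16}\operatorname{sech}^2\frac{3\pi\kappa}{2r_+}=\epsilon^2H(r_+,\kappa).$$

After the proof we show that $s_*=\infty$ is allowed, for example, whenever $0\le\kappa\le k_0<r_0/\sqrt3$. Since $\epsilon=\gamma+O(\gamma^2)$ and $u=(1+O(\gamma))w$, the theorem transfers directly to Eq. (2).

We begin the proof with the linearized CMKdV equation. The inner product is $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. Put

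$$\mathcal A=-\partial^3+V\partial-i\lambda,\qquad \mathcal L=\mathcal A+X'(U),$$

so that $\mathcal AU+X(U)=0$. Let $M=r^2-\partial^2$, $L_-=M-2Q^2$ and $L_+=M-6Q^2$. For $f=f_1+if_2$,

$$\begin{aligned}e^{-ikx}\mathcal Ae^{ikx}f&=(\partial+3ik)Mf,\\ e^{-ikx}\mathcal Le^{ikx}f&=(\partial L_+f_1-3kL_-f_2)+i(L_+\partial f_2+3kL_+f_1).\end{aligned} \tag{9}$$

Let $\chi=r\tanh rx$ and $S=\partial+\chi$, and define

$$B_2=\partial^2-2\chi\partial+r^2,\qquad B_1=B_2-2Q^2=(S^*)^2.$$

Using $\chi'=Q^2$, $\chi^2=r^2-Q^2$ and $Q'=-\chi Q$, we find

$$\partial B_2=B_1\partial,\qquad L_-B_2=B_1M,\qquad L_+B_1=B_2M. \tag{10}$$

The first identity is immediate. The second follows from $L_-=S^*S$ and $SB_2=S^*M$. The third follows from the second and the operator identity $Q^2M+L_-Q^2+2Q^2B_1=0$.

Now set $\mathcal B(e^{ikx}f)=e^{ikx}(B_1f_1+iB_2f_2)$, that is,

$$\mathcal B\varphi=(\partial-ik)^2\varphi-2\chi(\partial-ik)\varphi+\chi^2\varphi-U^2\bar\varphi.$$

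Equations (9) and (10) give

$$\mathcal L\mathcal B=\mathcal B\mathcal A. \tag{11}$$

This is the known squared-eigenfunction structure of $\mathcal L$ [10] in operator form. For related factorizations, see [11].

Let $\mathcal T$ be the real span of $U_x,iU,\partial_rU,\partial_kU$. Differentiating $\mathcal AU+X(U)=0$ gives $\mathcal L\mathcal T\subset\mathcal T$. The kernel of $B_1^*=S^2$ is spanned by $Q,xQ$, and that of $B_2^*=S^2+2Q^2$ by $Q',\partial_rQ$. Thus $\ker\mathcal B^*=i\mathcal T$, and this space is invariant under $\mathcal L^*$ by (11). The pairing of $\mathcal T$ with $i\mathcal T$ is nondegenerate, because $\langle Q',xQ\rangle=-r$, $\langle\partial_rQ,Q\rangle=1$, and the mixed products vanish by parity.

Write $H^j_b=e^{-bx}H^j$, with $0<b<r$. At $\pm\infty$, both $B_1$ and $B_2$ tend exponentially to $(\partial\mp r)^2$. Hence $\mathcal B:H_b^{j+2}\to H_b^j$ is Fredholm. It is injective, since every nonzero solution of $B_1f=0$ or $B_2f=0$ grows at $+\infty$. Its range is the annihilator of $i\mathcal T$. So every $f\in H^j_b$ has a unique decomposition

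$$f=\mathcal B\mathcal Rf+T,\quad T\in\mathcal T,\qquad\text{and}\qquad \mathcal R\mathcal L=\mathcal A\mathcal R. \tag{12}$$

The operator $\mathcal R:H_b^j\to H_b^{j+2}$ is bounded and is $C^1$ in $p$, because $\mathcal B$ and the basis of $\mathcal T$ are.

Next we compute the radiation. We have $\epsilon Y(U)=\nu Y_0$ with $Y_0=2iQ^2U$. Also $B_2Q=4r^2Q-4Q^3$, so $\mathcal B(iU/2)=2ir^2U-Y_0$. Define

$$W=\mathcal B(e^{ikx}M^{-1}\Psi),\qquad \Psi(x)=-\frac i2\int_x^\infty e^{3ik(x'-x)}Q(x')\,dx', \tag{13}$$

where $M^{-1}$ is convolution with $e^{-r|x|}/(2r)$. Since $(\partial+3ik)\Psi=iQ/2$,

$$\mathcal LW=2ir^2U-Y_0,\qquad W\perp i\mathcal T. \tag{14}$$

The function $W$ and its $x$-derivatives are bounded, and are $O(xe^{-rx})$ at $+\infty$. Because $\int Qe^{3ikx}=\sigma$, at $-\infty$ they approach exponentially those of

$$he^{-2ikx},\qquad h=-\frac{i\sigma}{2}\,\frac{r-3ik}{r+3ik}.$$

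This is the tail found in [2]. Both $W$ and $\partial_pW$ lie in every $H^j_b$.

We need two identities, for $\Gamma=1$ and $\Gamma=-i\partial$. Put $c_\Gamma=1$ and $c_\Gamma=-2k$ respectively. Let $X_2(f)$ be the part of $X(U+f)$ that is quadratic in $f$.

For decaying $w$ we have $\langle\Gamma w,\mathcal Aw+X(w)\rangle=0$. Its quadratic part at $U$ is $\langle\Gamma U,X_2(f)\rangle+\langle\Gamma f,\mathcal Lf\rangle=0$. Take $f=\zeta W$, where $\zeta$ is a smooth step from 0 to 1, and move the step to $-\infty$. There the commutator $[\mathcal L,\zeta]W$ becomes $he^{-2ikx}(-\zeta'''+6ik\zeta''+D\zeta')$. Its product with $\Gamma(\zeta he^{-2ikx})$ is $c_\Gamma D|h|^2/2$. By (14), the first identity is therefore

$$\langle\Gamma U,X_2(W)-2ir^2W\rangle-\langle\Gamma W,Y_0\rangle=-c_\Gamma\sigma^2D/8. \tag{15}$$

For the second, note that $\langle w,Y(w)\rangle=0$ and

$$\langle-iw_x,Y(w)\rangle=-\int[\operatorname{Im}(\bar ww_x)-k|w|^2](|w|^2)_x.$$

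Thus $\langle\Gamma U,Y(U)\rangle=0$, and linearization at $U$ gives

$$\langle\Gamma U,Y'(U)f\rangle=-\langle\Gamma f,Y(U)\rangle-I_\Gamma(f), \tag{16}$$

where $I_1=0$ and $I_{-i\partial}(f)=\int Q(Q^2)'\,S\operatorname{Im}(e^{-ikx}f)$. All kernels here decay exponentially, so we may take $f=W$.

The rule $(Q^l)''=l^2r^2Q^l-l(l+1)Q^{l+2}$ gives $S^*[Q(Q^2)']=10Q^5-8r^2Q^3$ and

$$B_2^*(10Q^5-8r^2Q^3)=-32r^4Q^3+192r^2Q^5-180Q^7=-\tfrac14M^3Q.$$

The even part of $\operatorname{Im}\Psi$ is $-\frac\sigma4\cos3kx$. Hence

$$I_{-i\partial}(W)=-\frac14\int(\operatorname{Im}\Psi)M^2Q=\frac{\sigma^2D^2}{16}. \tag{17}$$

We now turn to the nonlinear problem. By (7), the orbit of $P$ has a compact neighborhood $\mathcal K$ on which $V\ge V_0>0$ and $|r_0-r|\le\vartheta\sqrt V$, with $\vartheta<1$. Choose $L$ large and then $a$ small, so that

$$\vartheta e^{4aL}\frac{L+12/V_0}{L-1}+\frac{a^2}{V_0}<1,\qquad 25a^2\le V_0. \tag{18}$$

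In particular $r\ge5a$ on $\mathcal K$. We use the weighted norms $[f]_j=\|e^{ax}f\|_{H^j}+\|e^{2ax}f\|_{H^j}$.

As in [6], let $v$ solve Eq. (3) with $v(0)=w(0)-U_{p_0}$, and put $\tilde v=e^{-i\theta}v(t,x+y)$. Then $\|v(t)\|_{H^1}\lesssim\delta$.

Assume for now that $v(0)\in C_c^\infty$. Apply (4) with $\phi=e^{8ax_0}[1+\tanh4a(x-x_0)]$ and let $x_0\to\infty$. This bounds $e^{4ax}w$ and $e^{4ax}v$ in $L^2$ on finite time intervals. Interpolation with the unweighted Sobolev norms then justifies all the weighted calculations below.

Decompose

$$\tilde w=U_p+\Phi,\qquad \Phi=\nu W_p+\tilde v+\eta,\qquad \Phi\perp i\mathcal T. \tag{19}$$

By the implicit function theorem, the last condition determines $C^1$ parameters $(y,\theta,p)$ for as long as $\|\operatorname{sech}(ax)\Phi\|$ stays small. Initially $(y,\theta,p)=(0,0,p_0)+O(\delta)$ and $[\eta]_0\lesssim d$.

Let $\varrho$ be a small constant, let $d\le\varrho$, and work on an interval $[0,t_1]\subset[0,s_*/\epsilon^2)$ on which

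$$|p(t)-P(\epsilon^2t)|\le\varrho,\qquad[\eta]_0\le\varrho. \tag{20}$$

Implicit constants will not depend on $\varrho,\epsilon,\delta,t_1$. We shall improve both bounds to $O(d)$. Note that all the functions in (19) are bounded in $H^1$ on unit intervals, uniformly in the position of the interval.

To derive the parameter equations, put

$$m_1=\dot y-V,\quad m_2=\dot\theta-\lambda-2r^2\nu,\quad m=|m_1|+|m_2|+|\dot p|,\quad n=\|\eta+\tilde v\|_{\rm loc}.$$

Equation (3) becomes

$$\Phi_t=\mathcal L\Phi+\epsilon Y(\tilde w)+X_2(\Phi)+X(\Phi)-2ir^2\nu\tilde w+m_1\tilde w_x-im_2\tilde w-\dot p\cdot\partial_pU. \tag{21}$$

Differentiating the orthogonality conditions gives a linear system for $(m_1,m_2,\dot p)$. Its matrix is within $O(\varrho)$ of an invertible one. Neither $\mathcal L\Phi$ nor $\epsilon Y(U)-2ir^2\nu U=-\nu\mathcal B(iU/2)$ contributes, since both are orthogonal to $i\mathcal T$. The remaining terms are bounded by

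$$|\epsilon|(|\nu|+n)+(|\nu|+n_0)(|\nu|+n),$$

where $n_0=\|\operatorname{sech}(ax)(\eta+\tilde v)\|\lesssim\min(n,\varrho)$. Therefore

$$m\lesssim|\epsilon\nu|+\varrho n\lesssim\varrho. \tag{22}$$

Now use the two particular conditions $\langle\Gamma U,\Phi\rangle=0$. Since $\Gamma U$ is orthogonal to $U_x$ and $iU$,

$$\frac12\frac d{dt}\langle\Gamma U,U\rangle=\langle\Gamma U,\epsilon Y(\tilde w)+X_2(\Phi)+X(\Phi)-2ir^2\nu\Phi\rangle+O\big(m(|\nu|+n)\big).$$

Insert $\Phi=\nu W+(\eta+\tilde v)$, and apply (15), (16) and (22). The right side equals

$$-c_\Gamma\nu^2\sigma^2D/8-\epsilon\nu I_\Gamma(W)-\epsilon I_\Gamma(\eta+\tilde v)+O(|\epsilon|\nu^2+|\nu|n+n^2).$$

The left side is $\dot r$ for $\Gamma=1$, and $\frac{d}{dt}(rk)$ for $\Gamma=-i\partial$. With (17) we obtain

$$\begin{aligned}\dot r&=-\nu^2F(p)+O(|\epsilon|\nu^2+|\nu|n+n^2),\\ \dot k&=-\epsilon\nu H(p)+O(|\epsilon|\nu^2+|\epsilon|n+n^2).\end{aligned} \tag{23}$$

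These are Yang's equations with remainders. It matters below that the first contains $|\nu|n$ rather than $|\epsilon|n$.

It remains to bound $n$. By (22), $\dot y\ge24a^2$. Apply (4) to $v$ with $\phi=\tanh a(x-y)$, for which $|\phi_{xxx}|\le4a^2\phi_x$. This gives

$$\int_0^{t_1}\|\tilde v\|_{\rm loc}^2\,dt\lesssim\delta^2. \tag{24}$$

For $\eta$, we claim that

$$\eta_t=\mathcal L\eta+G(\eta)+\mathcal E,\qquad[\mathcal E]_0\lesssim|\epsilon\nu|+\|\tilde v\|_{\rm loc}+\varrho^{1/2}[\eta]_1. \tag{25}$$

Put $A=U+\nu W$. Subtracting the equations of $\tilde w$ and $\tilde v$ gives

$$\begin{aligned}\mathcal E={}&[\mathcal AA+G(A)-2ir^2\nu A]+[m_1A_x-im_2A-\dot p\cdot\partial_pA]+[m_1\eta_x-i(m_2+2r^2\nu)\eta]\\&+[G(A+\tilde v+\eta)-G(A)-G(\tilde v)-G(\eta)-X'(U)\eta].\end{aligned}$$

In the norm $[\cdot]_0$, the first bracket is $O(|\epsilon\nu|)$ by (14). The second is $O(m)$, and the third is $O(\varrho[\eta]_1)$. Here (22) applies, with $n\lesssim[\eta]_1+\|\tilde v\|_{\rm loc}$.

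The last bracket is a sum of cubic terms, each with at most one derivative. We estimate them on unit intervals, using the algebra property of $H^1$. The local inequality $\|\eta\|_\infty^2\lesssim\|\eta\|_{L^2}\|\eta\|_{H^1}$ also gives

$$e^{ax}|\eta|^2\lesssim[\eta]_0\le\varrho. \tag{26}$$

There are four kinds of terms:

- The term $\epsilon Y'(U)\eta$ is $O(|\epsilon|[\eta]_1)$.
- Terms containing $\eta$ and one of $\nu W,\tilde v$ are $O(d[\eta]_1)$.
- Terms with one $U$ and two factors $\eta$ are $O(\varrho^{1/2}[\eta]_1)$, by (26).
- Terms without $\eta$ contain both $A$ and $\tilde v$. They are $O(\|\tilde v\|_{\rm loc})$, since $(e^{ax}+e^{2ax})(|A|+|A_x|)\lesssim\operatorname{sech}ax$.

This proves (25).

The term $G(\eta)$ is not small, because the radiation carries finite power. We handle it with two weights. For the first, put $f=e^{ax}\eta$ and $q(f)=3\|f_x\|^2+V\|f\|^2$. Then

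$$\langle\mathcal A\eta+G(\eta),e^{2ax}\eta\rangle=-a\Big[q(f)-a^2\|f\|^2-3\int e^{2ax}|\eta|^4\Big]. \tag{27}$$

Power conservation and $\Phi\perp U$ give $\|\Phi\|^2=2(r_0-r)+O(\delta)$. So on any interval of length $2L$, the integral of $|\eta|^2$ is at most $2\vartheta\sqrt V+Cd$.

The sharp inequality $\|g\|_4^4\le3^{-1/2}\|g\|^3\|g_x\|$ [12] implies

$$3\|g\|_4^4\le\frac{\|g\|^2}{2\sqrt V}\,q(g).$$

Apply this to $g=\zeta(x-x_0)f$. Here $0\le\zeta\le1$ is supported in $[-L,L]$, equals 1 on $[1-L,L-1]$, and has $|\zeta'|\le2$. We get

$$3e^{-2ax_0}\|g\|_4^4\le e^{2aL}(\vartheta+Cd)\,q(g).$$

Integrate over $x_0$, using $\int q(g)\,dx_0=\|\zeta\|^2q(f)+3\|\zeta'\|^2\|f\|^2$. The result is

$$3\int e^{2ax}|\eta|^4\le(\vartheta+Cd)e^{4aL}\frac{L+12/V_0}{L-1}\,q(f).$$

By (18), the bracket in (27) is therefore at least $c\|f\|_{H^1}^2$. Since $Q^2e^{-2ax}$ is bounded, the term $X'(U)\eta$ contributes at most $C\|e^{2ax}\eta\|^2_{H^1}$. Thus

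$$\frac d{dt}\|e^{ax}\eta\|^2\le-c\|e^{ax}\eta\|_{H^1}^2+C\|e^{2ax}\eta\|_{H^1}^2+C[\mathcal E]_0[\eta]_0. \tag{28}$$

With the second weight the cubic term is small, since (26) gives $\|e^{2ax}G(\eta)\|\lesssim\varrho[\eta]_1$. Put $\varphi=\mathcal R\eta$, using (12) with $b=2a$. Then

$$\varphi_t=\mathcal A\varphi+\mathcal R(G(\eta)+\mathcal E)+\dot p\cdot(\partial_p\mathcal R)\eta.$$

The symmetric part of $e^{2ax}\mathcal Ae^{-2ax}$ is $-2a(V-4a^2-3\partial^2)$, which is negative definite. Also $\eta+\tilde v\perp i\mathcal T$, so the component of $\eta$ in $\mathcal T$ is $O(\|\operatorname{sech}(ax)\tilde v\|)$. Hence

$$\frac d{dt}\|e^{2ax}\varphi\|_{H^2}^2\le-c\|e^{2ax}\eta\|_{H^1}^2+C\|\tilde v\|_{\rm loc}^2+C\big([\mathcal E]_0+\varrho[\eta]_1\big)[\eta]_0. \tag{29}$$

Let $N=\|e^{ax}\eta\|^2+\Lambda\|e^{2ax}\varphi\|^2_{H^2}$, with $\Lambda$ a large constant. Then $N\lesssim[\eta]_0^2\lesssim N+\|\operatorname{sech}(ax)\tilde v\|^2$. For small $\varrho$, Eqs. (25), (28) and (29) give

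$$\dot N+c[\eta]_1^2\lesssim\epsilon^2\nu^2+\|\tilde v\|_{\rm loc}^2. \tag{30}$$

It follows that

$$N(t)\lesssim d^2e^{-ct}+\int_0^te^{-c(t-t')}\big(\epsilon^2\nu^2+\|\tilde v\|_{\rm loc}^2\big)\,dt'\lesssim d^2. \tag{31}$$

So $[\eta]_0\lesssim d$, which improves the second bound in (20).

Integrating (30) and using (24) gives $\int n^2dt\lesssim d^2+\epsilon^2\int\nu^2dt$. The first equation in (23) gives $\dot r\le-c\nu^2+Cn^2$, and hence $\int\nu^2dt\lesssim1+\int n^2dt$. Together these yield

$$\int_0^{t_1}n^2\,dt\lesssim d^2,\qquad\int_0^{t_1}(\nu^2+|\dot r|)\,dt\lesssim1. \tag{32}$$

We can now compare $p$ with $P$. Put $j=k-\kappa$ and $J=K-\kappa$. In the variable $s$, Eqs. (23) and (32) say that

$$r'=-j^2F(p)+e_1,\qquad k'=-jH(p)+e_2+e_3,\qquad\|e_1\|_{L^1}+\|e_2\|_{L^1}+\|e_3\|_{L^2}\lesssim d.$$

If $s_*<\infty$, Gronwall's inequality gives $|p-P|\lesssim d$.

Suppose $s_*=\infty$. Then $R$ decreases to a positive limit, and $\int J^2ds<\infty$. Since $J$ is Lipschitz, $J\to0$. As $H(R(\infty),\kappa)>0$, this convergence is exponential. For small $\varrho$, (20) also gives

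$$\exp\Big(-\int_{s'}^sH(p)\Big)\lesssim e^{-c(s-s')}\qquad(s'\le s).$$

Put $Z(s)=d+\int_0^s|J||p-P|$, which is bounded by (20). We have

$$(k-K)'=-H(p)(k-K)-J[H(p)-H(P)]+e_2+e_3.$$

Young's convolution inequality gives $|k-K|(s)+\|k-K\|_{L^2(0,s)}\lesssim Z(s)$. Since $|j^2-J^2|\le|k-K|^2+2|J||k-K|$, the amplitude equation then gives $|r-R|\lesssim Z+Z^2\lesssim Z$. Because $J$ is integrable, Gronwall's inequality again gives $|p-P|\lesssim d$.

Both bounds in (20) are thus strictly improved when $d_0\ll\varrho$. By continuity they hold on all of $[0,s_*/\epsilon^2)$, and (a) follows from (31) and (32).

For general data, approximate $v(0)$ in $H^1$ by $C_c^\infty$ functions. The solutions $w$ and $v$ converge in $H^1$ on bounded time intervals. The parameters are uniformly Lipschitz, so a subsequence converges locally uniformly. Estimates (8), (24) and (32), and the bound (31) on $\|e^{ax}\eta\|^2$, all pass to the limit.

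For (b), Eq. (32) shows that $r$ has a limit and that the Lipschitz function $k-\kappa$ is square integrable. So $k\to\kappa$. Equations (24), (31) and (32) give $\|e^{ax}\eta\|\to0$. Finally, by (4),

$$\int[1+\tanh a(x-x_0-10a^2t)]\,|v|^2$$

is nonincreasing in $t$. Its initial value tends to zero as $x_0\to\infty$, while $y(t)-10a^2t\to\infty$. Hence $\|\tilde v\|_+\to0$, which proves (b).

In case (c) we have $v=0$, $N\lesssim[\eta]_1^2$, $n\lesssim[\eta]_1$ and $N(0)\lesssim\epsilon^2j(0)^2$. By (23),

$$\frac d{dt}j^2=-2\epsilon^2H(p)j^2+O\big(|\epsilon|^3j^2+|\epsilon j|n+n^2\big).$$

Put $Z_\pm=j^2\pm N/|\epsilon|$. Using (30) to absorb the terms containing $n$, we get

$$\dot Z_+\le-2\epsilon^2(H(p)-C|\epsilon|)Z_+,\qquad\dot Z_-\ge-2\epsilon^2(H(p)+C|\epsilon|)Z_-.$$

Since $Z_-(0)>0$, $Z_-\le j^2\le Z_+$ and $H(p)\to H(r_+,\kappa)$, assertion (c) follows. The theorem is proved. ∎

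Lastly, we identify inputs that are admissible for all distances. By the symmetry $(k,\kappa)\to(-k,-\kappa)$, we may take $\kappa\ge0$. If $k_0\ge0$, then $K$ moves monotonically toward $\kappa$. For $k_0\neq\kappa$, Eq. (6) gives

$$\frac{d(J^2)}{dR}=\frac{R^2+3K^2+6K\kappa}{R}\ge R.$$

So in all cases $r_0^2-R^2\le2[J(0)^2-J^2]$. This yields two regions.

1. Let $\kappa\le k_0<r_0/\sqrt3$. Then $k_0^2-K^2\ge J(0)^2-J^2$, so $V(P)\ge V(p_0)+(r_0^2-R^2)/2$. Also $R^2>r_0^2/3$, so $(r_0+R)/2\ge r_0-R$. The bracket in (7) is therefore at least $V(p_0)>0$.

2. Let $0\le k_0\le\kappa$ and $r_0\ge7\kappa/3$. Then $R^2\ge31r_0^2/49$. The bracket in (7) equals $r_0(2R-r_0)-3K^2$, which is at least $(2\sqrt{31}/7-76/49)r_0^2>0$.

The first region contains every embedded soliton of positive speed. The second contains the input $(r_0,k_0)=(1.5,0)$ with $\kappa=1/2$ that was simulated in [2].

When $\alpha=0$, every CMKdV soliton of positive speed is admissible. In that case $(K^2+R^2)/R^3$ is constant along (6), and

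$$r_+=\frac{r_0^3}{r_0^2+k_0^2}+O(d).$$

Thus up to a quarter of the power is radiated, however weak the perturbation.

Condition (7) has a physical meaning. The pulse has emitted the power $2(r_0-R)$, and the weakest CMKdV soliton of speed $V$ has power $2\sqrt V$. So (7) says that the pulse outruns all linear waves, and that its radiation has too little power to form a soliton that could catch it.

We have not treated pulses with $V\le0$. These include the initial stage of the other input, $(1.5,1)$, simulated in [2]. Our theorem also does not reach the fiber case $\beta=\mu$, where $\gamma=6$. For those parameters one still has orbital stability near the embedded family. Indeed, the two invariants of Eq. (3) are the cubic NLS power and energy of $e^{-i\kappa x}w$, so the Cazenave–Lions theorem [13] applies. That standard argument gives neither the drift nor the convergence.

In summary, under condition (7) the formal dynamical equations of [2] describe the true pulse for all distances, with error $O(|\gamma|+\delta)$. The embedded solitons of positive speed then have a basin of attraction that does not shrink as the integrable limit is approached.

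---

[1] J. Yang, B. A. Malomed and D. J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999).

[2] J. Yang, *Stable embedded solitons*, Phys. Rev. Lett. **91**, 143903 (2003); arXiv:nlin/0309014.

[3] D. E. Pelinovsky and J. Yang, Chaos **15**, 037115 (2005).

[4] J. Holmer, G. Perelman and M. Zworski, arXiv:0912.5122; Q. Lin, arXiv:1110.6540.

[5] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).

[6] T. Mizumachi, Commun. Math. Phys. **288**, 125 (2009); T. Mizumachi and N. Tzvetkov, arXiv:1403.5321; for mKdV, P. Germain, F. Pusateri and F. Rousset, arXiv:1503.09143.

[7] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983); Y. Martel and F. Merle, Arch. Ration. Mech. Anal. **157**, 219 (2001).

[8] C. Muñoz, Anal. PDE **4**, 573 (2011).

[9] C. Laurey, Nonlinear Anal. **29**, 121 (1997); G. Staffilani, Differential Integral Equations **10**, 777 (1997); see also X. Carvajal, arXiv:math/0504568.

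[10] J. Yang, J. Math. Phys. **41**, 6614 (2000).

[11] S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007). Conjugation to a free flow in weighted spaces was used by T. Mizumachi and R. L. Pego, Nonlinearity **21**, 2099 (2008).

[12] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).

[13] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
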